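# Causal Rate-Constrained Sampling of Vector Gauss–Markov Processes: When Silence Carries Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** An encoder watches a Gauss–Markov process in $\mathbb R^n$ and chooses when to send codewords to a decoder that tracks the process in real time. For $n=1$, Guo and Kostina showed that symmetric threshold sampling is optimal within a restricted family of policies, and that the decoder then gains nothing from the absence of codewords. We remove the restrictions on the policy. We also extend the result, in every dimension, to processes whose coordinates decouple after a time-varying rotation, which include all Wiener processes. We then show that the result is false for general Gauss–Markov processes. It fails in the plane, and it fails for a stable time-invariant Ornstein–Uhlenbeck process. The failure is bounded: one symmetric rule always comes within a factor of two of the optimum in both frequency and distortion, regardless of the dimension. Finally, the distortion-rate and distortion-frequency functions always coincide.

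**Index terms:** causal source coding, event-triggered sampling, remote estimation, signaling, rearrangement inequalities.

## I. Introduction

### A. System model and problem setup

A source emits an $\mathbb R^n$-valued process $X$ on $[0,T]$, where $T\le\infty$. The encoder and the decoder have a common clock and may share a random seed independent of $X$. Let $\mathcal F_t$ be the augmented filtration of the seed and $X$.

At stopping times $\tau_1\le\tau_2\le\cdots$ the encoder sends $\mathcal F_{\tau_i}$-measurable codewords $U_i$, which arrive without delay. The estimate $\hat X_t$ is any measurable function of $t$, the seed, and the pairs $(\tau_i,U_i)$ with $\tau_i\le t$. Let $N$ be the number of transmissions before $T$. Put $\tau_0=0$, and put $\tau_i=T$ for $i>N$.

The *frequency*, the *rate* and the *mean-square error* (MSE) of a code are
$$
\frac{\mathbb E N}{T},\qquad \frac1T\,\mathbb E\sum_{i=1}^N\ell(U_i),\qquad \frac{\Delta}{T},\quad\text{where }\ \Delta=\mathbb E\int_0^T|X_t-\hat X_t|^2dt .
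$$
Here $\ell\ge1$ is the codeword length in bits. For $T=\infty$ we take the upper limits of these quantities as the horizon grows.

### B. The class of processes

We consider two conditions on the source.

**(i)** *(Gauss–Markov)* $X_t=\Phi_tM_t$. The matrix $\Phi_t$ is deterministic, invertible and continuous in $t$. The process $M$ is centered, Gaussian and continuous, with independent increments and $M_0=0$.

**(ii)** *(Decoupled)* The representation in (i) can be chosen so that the coordinates of $M$ are independent and the columns of each $\Phi_t$ are orthogonal. Thus $|\Phi_tx|^2=\sum_jq_j(t)x_j^2$.

A known mean can be subtracted, and a positive definite weight in the MSE can be absorbed into $\Phi$.

For $n=1$, condition (ii) is automatic, and (i) describes the processes $g_1(t)W_{g_2(t)}+g_3(t)$ of [1] with $g_1\ne0$. The axioms of [1] do not mention Gaussianity. However, they write the centered $X_t$ as a deterministic multiple of $X_s$ plus a term that is treated there as independent of the past. Unless that multiple degenerates, a rescaling of $X$ is continuous with independent increments, and is therefore Gaussian.

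Condition (ii) also holds for a Wiener process with any covariance. It holds for the Ornstein–Uhlenbeck (OU) process $dX_t=AX_t\,dt+B\,dW_t$ whenever $A$ is normal and commutes with $BB^\top$. To see this, take $\Phi_t=e^{At}O$, where the orthogonal matrix $O$ diagonalizes $A+A^\top$ and $BB^\top$.

### C. Context

The joint design is difficult because silence is a signal: a decoder that knows the sampling rule learns something whenever no codeword arrives.

In discrete time, majorization arguments originating in [2] show that this information is useless at the optimum for scalar sources [3]–[5] and for isotropic vector sources [4]. A recent treatment of scalar control is [6]. Asymmetric rules can win when a second, noisy channel is available [7], but that mechanism is absent here.

In continuous time, optimal sampling rules for a fixed decoder were found in [8]–[10]. For a fixed decoder, Henningsson [11] and Thelander Andrén et al. [12] solved the anisotropic Wiener problem in closed form. The latter also observed numerically that optimal continuation regions for other vector processes need not be convex.

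Guo and Kostina [1] optimized the encoder and the decoder jointly for scalar processes. They proved that symmetric thresholds are optimal under three assumptions on the policy:

- each sampling interval has finite mean length and finite mean error;
- $\tau_{i+1}$ depends on the past up to $\tau_i$ only through $\tau_i$;
- $\tau_{i+1}$ has a conditional density given $\tau_i$.

They deduced that a one-bit sign-of-innovation (SOI) code is optimal under a rate constraint.

For general vector Gauss–Markov processes in discrete time, Soleymani et al. [13] assert, in a control formulation, that a symmetric trigger with a linear estimator is globally optimal. One step of their argument replaces an arbitrary trigger by a symmetric one without raising a weighted estimation cost. Appendix D-A contains a three-step example in which no such replacement exists.

### D. Contribution

Theorem 1 extends the main theorem of [1] to all decoupled processes in all dimensions, with no assumption on the policy. Its thresholds depend only on the current time, whereas those of [1] may also depend on the last sampling time and the number of samples.

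One would like to drop (ii) altogether. Theorem 2 shows that this is impossible, both in dimension two and for time-invariant sources. Theorem 3 gives what remains true without (ii), namely optimality up to a factor of two. Theorem 4 carries these results over to the rate constraint.

### E. Paper organization

Sections II, III and IV treat the frequency constraint, the rate constraint and control. Section V discusses what remains open. The longer proofs are in the appendices.

### F. Notation

$W$ is a standard Wiener process, $x_+=\max(x,0)$, and $\mathbb E[Y;S]=\mathbb E[Y1_S]$. For $A\subset\mathbb R$, $A^*$ is the centered interval of the same measure. A set $C\subset\mathbb R^n$ is *solid* if $x\in C$ and $|y_j|\le|x_j|$ for all $j$ imply $y\in C$.

## II. Causal frequency-constrained sampling

### A. Causal frequency-constrained codes

In this section the codewords are unquantized vectors. The *predictor* is the decoder that receives $U_i=X_{\tau_i}$ and outputs $\Phi_tM_{\tau_i}$ on $[\tau_i,\tau_{i+1})$. It draws no inference from silence. Its error is the *innovation* $\tilde X_t=\Phi_t(M_t-M_{\tau_i})$.

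**Definition 1.** For $F>0$, $\underline D(F)$ is the infimum of the MSE over all codes of frequency at most $F$. The same infimum over codes that use the predictor is $\underline D_{\rm p}(F)$.

Call a sampling policy *symmetric* if, given $\mathcal F_{\tau_i}$, negating the innovation path leaves $\tau_{i+1}$ unchanged. The innovation then has conditional mean zero during silence, so the predictor is the best decoder. Hence no symmetric policy achieves an MSE below $\underline D_{\rm p}(F)$ at frequency at most $F$.

### B. Optimal causal sampling policy

**Theorem 1.** *Under (i) and (ii), $\underline D(F)=\underline D_{\rm p}(F)$ for all $F>0$ and $T\le\infty$. More precisely:*

*(a) Let $T<\infty$. For every $\kappa>0$ there are deterministic, open, solid sets $C_t\ni0$ such that the code $\pi_\kappa$, formed by the predictor and*
$$
\tau_{i+1}=\inf\{t\ge\tau_i:\ M_t-M_{\tau_i}\notin C_t\}\wedge T, \tag{1}
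$$
*minimizes $\Delta+\kappa\,\mathbb EN$ over all codes. In particular, $\pi_\kappa$ attains $\underline D$ at its own frequency. For every $F$, $\underline D(F)$ is the infimum over codes that choose at random between two codes $\pi_\kappa$.*

*(b) Let $T=\infty$. Any code with finite frequency and MSE is matched or beaten in both by a code that samples at the times $j^2$, $j\ge1$, and uses a code as in (a) between them.*

*Proof.* Appendix B. ∎

For $n=1$, the rule (1) is a symmetric threshold rule: sample as soon as $|\tilde X_t|\ge a(t)$, for a deterministic function $a$.

**Corollary 1.** *Let $T=\infty$ and $X=\Sigma^{1/2}W$, where $\Sigma\succ0$ has eigenvalues $s_1,\dots,s_n$. Let $\mu$ be the unique positive root of*
$$
\sum_{j=1}^n\sqrt{\mu^2+4s_j}=(n+4)\mu ,
$$
*and let $P=\big(\mu I+(\mu^2I+4\Sigma)^{1/2}\big)^{-1}$. Then $\underline D(F)=\mu^2/F$. This value is attained by sampling whenever $\tilde X_t^\top P\tilde X_t=\mu/F$.*

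*Proof.* Appendix C. ∎

The formula for $\underline D_{\rm p}$ is due to [11], [12]. The new assertion is that no other decoder does better.

### C. Sources for which silence is informative

**Theorem 2.** *In each of the following classes there are a process and an $F>0$ with $\underline D(F)<\underline D_{\rm p}(F)$.*

*(a) Processes in $\mathbb R^2$ satisfying (i), with $T<\infty$ and $dM_t=B_t\,dW_t$ for a continuous invertible $B_t$.*

*(b) OU processes $dX_t=AX_t\,dt+B\,dW_t$, $X_0=0$, in some finite dimension, with $T=\infty$, $A$ Hurwitz and $B$ invertible.*

*Proof.* Appendix D. ∎

For these processes, symmetric policies stay a positive distance from the optimum. By Theorem 1 and part (a), $n=1$ is the only dimension in which (i) alone guarantees that they are optimal.

Both examples exploit a nonconvex continuation region. Such a region can have an off-center chord that is longer than the parallel chord through the origin. After a period of silence, the innovation can then be more likely to lie near some $b\ne0$ than near $0$, and an asymmetric code profits from this.

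### D. A universal bound on the value of silence

**Theorem 3.** *Assume only (i), let $T\le\infty$, and let $\theta>0$. Consider the predictor with the symmetric policy*
$$
\tau_{i+1}=\inf\Big\{t\ge\tau_i:\ \int_{\tau_i}^t|\tilde X_r|^2dr>\theta\Big\}\wedge T. \tag{2}
$$
*If some code has frequency at most $F$ and MSE at most $d$, then (2) has frequency at most $F+d/\theta$ and MSE at most $d+\theta F$. Taking $\theta=d/F$ gives*
$$
\underline D_{\rm p}(2F)\le2\,\underline D(F).
$$

*Proof.* Appendix E. ∎

Rule (2) is an analogue of the rent-or-buy rule for delayed acknowledgments [14]. The pathwise analysis of that rule does not apply here, since competing decoders produce different error paths. Anderson's inequality takes its place.

## III. Causal rate-constrained sampling

### A. Causal rate-constrained codes

**Definition 2.** For $R>0$, $D(R)$ is the infimum of the MSE over all codes with integer codewords and rate at most $R$.

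### B. Optimal causal codes

**Theorem 4.** *Under (i), $D(R)=\underline D(R)$ for all $R>0$ and $T\le\infty$. The infimum is approached by codes that send the same one-bit codeword at every transmission.*

*Proof.* Appendix F. ∎

Theorems 1–3 and Corollary 1 therefore also describe $D(R)$. For example, $D(R)=\mu^2/R$ for the Wiener process of Corollary 1.

The proof uses the familiar fact that a noiseless time stamp can carry arbitrarily many bits; see, e.g., [15]. It follows that a channel which corrupts the codewords but preserves their time stamps has the same distortion-rate function.

When $n=1$ and the threshold $a$ is continuous, the innovation equals $\pm a(\tau_i)$ at each transmission. In that case the SOI code of [1] implements $\pi_\kappa$ exactly.

## IV. Rate-constrained control

As in [1], let a plant evolve as $Y_t=X_t+Z_t$. The encoder observes $Y$, the controller forms $Z$ from the received data, and the cost is the time average of $\mathbb E|Y_t|^2$.

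The encoder can compute $Z$ from its own transmissions, so observing $Y$ is equivalent to observing $X$. With $\hat X=-Z$, the cost is the MSE. The infimal cost at rate $R$ is therefore $D(R)$, and all the preceding results apply. In particular, canceling the predicted disturbance is optimal under (ii), but can be strictly suboptimal without it.

## V. Conclusion and discussion

Symmetric sampling is optimal for decoupled Gauss–Markov processes, can be suboptimal otherwise, and is always optimal up to a factor of two in frequency and MSE.

Theorem 2 proves strict inequalities without estimating their size, and we have not computed the dimension in part (b). We do not know whether a time-invariant example exists in the plane, or whether the factor in Theorem 3 is the best possible. If no $\pi_\kappa$ has frequency $F$, then Theorem 1(a) approaches $\underline D(F)$ without asserting that it is attained. The codes of Theorem 4 require increasingly precise clocks.

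## Appendix A. Tools

**Anderson's inequality** [16]. Let $Y$ be a centered Gaussian vector in a separable Hilbert space, and let $K$ be a symmetric convex Borel set. Then $\mathbb P[Y+y\in K]\le\mathbb P[Y\in K]$ for every $y$. Hence $\mathbb E\Psi(Y+y)\ge\mathbb E\Psi(Y)$ whenever $\Psi\ge0$ has symmetric convex sublevel sets.

**Riesz's inequality** [17, Ch. 3]. Let $\gamma$ be a centered, possibly degenerate, Gaussian law on $\mathbb R$. For bounded Borel sets $A$ and $B$,
$$
\int_B1_A*\gamma\le\int_{B^*}1_{A^*}*\gamma .
$$
Call a function *bell-shaped* if it is even and nonincreasing on $[0,\infty)$. Convolution with $\gamma$ preserves this property.

**Optimal stopping** [18, Sec. 2]. On a finite horizon, a continuous adapted reward process with integrable supremum has an optimal stopping time. In a Markov minimization problem with continuous value function and lower semicontinuous stopping cost, it is optimal to stop when the two first agree.

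**Restarting.** On a finite horizon we may assume, in proving lower bounds, that $\hat X$ is bounded. Indeed, we can replace it by $\hat X1\{|\hat X|\le L\}$ and let $L\to\infty$. From a stopping time $s$ until the next transmission, the error is then
$$
\Phi_t(M_t-M_s-m_t), \tag{3}
$$
where $m$ is an $\mathcal F_s$-measurable path, bounded in $t$. Conditionally on $\mathcal F_s$, the path $m$ is deterministic, and the later increments of $M$ have their original law by the strong Markov property.

## Appendix B. Proof of Theorem 1

### A. A technical lemma

Let $T<\infty$. Let $h$ be bounded and right-continuous, and let $m$ be deterministic, bounded and measurable. Define
$$
V^m(s,x)=\inf_{s\le\tau\le T}\mathbb E\Big[\int_s^\tau|\Phi_t(x+M_t-M_s-m_t)|^2dt+h(\tau)\Big].
$$
The stopping times may use independent randomness.

**Lemma 1.** *Under (ii), $V^m(s,x)\ge V^0(s,0)$. Moreover, $V^0(s,x)$ is even in each $x_j$ and nondecreasing in $|x_j|$.*

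*Proof.* Restrict $\tau$ to a grid $s=t_0<\dots<t_L=T$. Rounding stopping times upward shows that the restricted value tends to $V^m$ as the mesh tends to zero. It therefore suffices to work on a grid.

Let $Q_{kj}=\int_{t_k}^{t_{k+1}}q_j$. On this cell, replace the $j$th coordinate of $m$ by its $q_j$-weighted mean $m_{kj}$. This can only lower the cost. Backward induction then gives the value $h(s)-u_0(x)$, where $u_L=0$ and
$$
u_k(x)=\Big[\lambda_k-\sum_jQ_{kj}(x_j-m_{kj})^2+\mathbb E\,u_{k+1}(x+M_{t_{k+1}}-M_{t_k})\Big]_+ .
$$
The constants $\lambda_k$ do not depend on $m$. Each $u_k$ is continuous with compact support.

Fix $j$, and write $x=(y,z)$ with $y=x_j$. Write $\phi\preceq\psi$ if, for every $z$, the function $\psi(\cdot,z)$ is bell-shaped and
$$
\int_A\phi(y,z)\,dy\le\int_{A^*}\psi(y,z)\,dy\qquad\text{for all bounded Borel }A.
$$
This relation is preserved by sums and by averaging over translations in $z$. It is preserved by positive parts, as one sees by applying it to $A\cap\{\phi>0\}$.

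For nonnegative $\phi$ and $\psi$, it is also preserved by convolution in $y$ with a centered Gaussian law $\gamma$. To see this, let $w=1_A*\gamma$, and let $w^*$ be its symmetric decreasing rearrangement. Then
$$
\int_A\phi*\gamma=\int\phi w\le\int\psi w^*\le\int\psi\,(1_{A^*}*\gamma)=\int_{A^*}\psi*\gamma .
$$
The first inequality follows by integrating over the level sets of $w$. The second follows by integrating Riesz's inequality over the level sets of $\psi$.

Let $\tilde u_k$ solve the same recursion with $m_{kj}=0$ for this $j$ and every $k$. The coordinates of $M$ are independent, and $c(z)-Q(y-m)^2\preceq c(z)-Qy^2$. Induction therefore gives $u_k\preceq\tilde u_k$. Shrinking $A$ to a point yields $u_0(y,z)\le\tilde u_0(0,z)$.

Repeating this for each coordinate proves the first assertion. The second follows because $\tilde u_0(\cdot,z)$ is bell-shaped. ∎

### B. Finite horizon

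*The Bellman equation.* Fix $\kappa>0$. Let $v$ be continuous and nonincreasing, with $v(T)=0$. Take $h=(\kappa+v)1_{[0,T)}$, write $V_v$ for the corresponding $V^0$, and set $(\mathcal Tv)(s)=V_v(s,0)$. For $s\le s'$,
$$
0\le V_v(s,x)-\mathbb EV_v(s',x+M_{s'}-M_s)\le\mathbb E\int_s^{s'}|\Phi_t(x+M_t-M_s)|^2dt. \tag{4}
$$
The left inequality holds because stopping before $s'$ costs at least $h(s')\ge V_v(s',\cdot)$. The right one follows by waiting until $s'$. Also,
$$
|V_v(s,x)-V_v(s,y)|\le c\,|x-y|(1+|x|+|y|),
$$
with $c$ independent of $s$ and $v$. Thus the functions $V_v$ are equicontinuous on compact sets. By (4) and Lemma 1, $\mathcal Tv$ is nonincreasing.

The map $\mathcal T$ is monotone and nonexpansive in the supremum norm. Its iterates from $0$ therefore increase uniformly to a fixed point $v$. Define
$$
C_t=\{x:\ V_v(t,x)<\kappa+v(t)\},\qquad t<T.
$$
These sets are open and contain $0$. They are solid by Lemma 1.

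*Optimality of $\pi_\kappa$.* For any code, (3) and Lemma 1 give
$$
\mathbb E\Big[\int_{\tau_i}^{\tau_{i+1}}|X_t-\hat X_t|^2dt+\kappa1\{\tau_{i+1}<T\}+v(\tau_{i+1})\ \Big|\ \mathcal F_{\tau_i}\Big]\ge v(\tau_i). \tag{5}
$$
If $\mathbb EN<\infty$, summing over $i$ gives $\Delta+\kappa\mathbb EN\ge v(0)$. For $\pi_\kappa$, the optimal stopping theorem gives equality in (5). Since $v\ge0$, summing now gives $\Delta+\kappa\mathbb EN\le v(0)$. Hence $\pi_\kappa$ is a minimizer.

*The frequency constraint.* Let $J(\kappa)$ be the minimum, and let $N_\kappa$ be the expected number of samples of $\pi_\kappa$. The function $J$ is concave, nondecreasing and bounded. Uniform sampling shows that $J(0+)=0$. The function $N_\kappa$ is nonincreasing and tends to zero as $\kappa\to\infty$.

If $N_\kappa\le FT$ for every $\kappa$, then letting $\kappa\downarrow0$ gives MSE tending to zero, and we are done.

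Otherwise let $\kappa_*=\sup\{\kappa:N_\kappa>FT\}$. For $\kappa_1<\kappa_*<\kappa_2$, mix $\pi_{\kappa_1}$ and $\pi_{\kappa_2}$ so that $\mathbb EN=FT$. The mixture has $\Delta\le J(\kappa_2)-\kappa_1FT$. As $\kappa_1,\kappa_2\to\kappa_*$, this bound tends to $J(\kappa_*)-\kappa_*FT$. That is a lower bound on $\Delta$ for every code of frequency at most $F$, which proves (a).

### C. Infinite horizon

The restriction of a code to $[j^2,(j+1)^2)$ is a finite-horizon code for the process $\Phi_t(M_t-M_{j^2})$, with the earlier history serving as the seed. Sample at $j^2$, and use (a) to replace this restriction by a mixture whose expected sample count and distortion are each larger by at most $1$.

The totals up to time $j^2$ increase by $O(j)$. Since $(j+1)^2/j^2\to1$, neither upper limit increases. ∎

## Appendix C. Proof of Corollary 1

**Lemma 2.** *Let $dX_t=AX_t\,dt+B\,dW_t$ with $X_0=0$ and $T=\infty$. Let $\lambda>0$.*

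*(a) If $\mathbb E\int_0^\tau(\lambda-|X_t|^2)\,dt\le G$ for all bounded stopping times $\tau$, then $\underline D_{\rm p}(F)\ge\lambda-GF$.*

*(b) If $\mathbb E\int_0^\tau(\lambda-|X_t-m_t|^2)\,dt=G$ for a deterministic $m$ and a stopping time with $\mathbb E\tau=1/F$, then $\underline D(F)\le\lambda-GF$.*

*Proof.* After each sample, the innovation is a fresh copy of $X$. For (a), sum over the cycles up to a finite time $t$ to get $\lambda t-\Delta\le G(\mathbb EN+1)$. For (b), repeat the rule $\tau$, add $m_{t-\tau_i}$ to the predictor, and apply the renewal reward theorem. ∎

The root $\mu$ is unique because $\sum_j\sqrt{1+4s_j/\mu^2}$ decreases from $\infty$ to $n$. Diagonalizing $\Sigma$ shows that
$$
\operatorname{tr}(\Sigma P)=\mu,\qquad 2\mu P+4P\Sigma P=I.
$$
Let $c=\mu/F$. Following [11], we apply Itô's formula to $(c-x^\top Px)^2$. For bounded $\tau$ this gives
$$
\mathbb E\int_0^\tau(2c\mu-|X_t|^2)\,dt=c^2-\mathbb E(c-X_\tau^\top PX_\tau)^2\le c^2 .
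$$
The hitting time of $\{x^\top Px=c\}$ has mean $c/\mu=1/F$ and gives equality. Lemma 2 yields $\underline D_{\rm p}(F)=2c\mu-c^2F=\mu^2/F$, attained by this rule. Theorem 1 gives $\underline D=\underline D_{\rm p}$. ∎

## Appendix D. Proof of Theorem 2

### A. The planar example

It suffices to find a code for which $\Delta+\mathbb EN$ is below its infimum over predictor codes. We can then take $F$ to be the frequency of that code.

*Step 1: a long chord.* Let $\xi$ be standard normal, and put
$$
g(x)=\mathbb E\big(1-(x+\xi)^2\big)_+,\qquad r(x)=\sqrt{1-g(0)+g(x)},\qquad C=\{x\in\mathbb R^2:|x_2|<r(x_1)\}.
$$
The function $r$ is smooth, positive, bell-shaped and nonconstant. It cannot be concave on $\mathbb R$, so $r''(a)>0$ for some $a>0$.

Let $e=(1,r(a)/a)$. Then $we\in\overline C$ only if $|w|\le a$. Let $b=b_1(1,r'(a))$, with $b_1\in(0,1)$ small. Since $r''(a)>0$, both points $ae\pm b$ lie in $C$. As $C$ is solid, it contains $b+we$ for all $|w|\le a$. As $C$ is open, it contains a slightly longer segment. Consequently
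$$
\mathbb P[b-\xi e\in C]>\mathbb P[-\xi e\in\overline C]. \tag{6}
$$

*Step 2: the process.* Define
$$
\Gamma_1=L^2I,\quad\Gamma_2=ee^\top,\quad\Gamma_3=s^2I,\qquad P_1=\operatorname{diag}(0,1),\quad P_2=\operatorname{diag}(1,0),\quad P_3=KI.
$$
The parameters $L$, $s$ and $K$ will be chosen in that order. Let $\omega\ge0$ be continuous and supported in $[0,1]$, with $\int\omega^2=1$. On $[0,6]$, set
$$
B_t=\sum_{k=1}^3\omega(t-2k+2)\,\Gamma_k^{1/2},\qquad \Phi_t=\sum_{k=1}^3\omega(t-2k+1)\,P_k^{1/2},\qquad dM_t=B_t\,dW_t .
$$
These matrices are singular, which Step 5 will repair. Until then, the encoder observes $W$ and sends $M_{\tau_i}$.

During $[2k-2,2k-1]$, the process $M$ gains an increment $\zeta_k\sim\mathcal N(0,\Gamma_k)$ and no error is charged. During $[2k-1,2k]$, it is constant, and an error $x$ in $M$ costs $x^\top P_kx$ in total.

*Step 3: the best predictor code.* Put $V_4=0$ and
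$$
V_k(x)=\mathbb E\min\big\{1+V_{k+1}(0),\ (x+\zeta_k)^\top P_k(x+\zeta_k)+V_{k+1}(x+\zeta_k)\big\}.
$$
Then $V_3=1-p$ and $V_2=2-p(0)-g_K$, where
$$
p(x)=\mathbb E(1-K|x+\zeta_3|^2)_+,\qquad g_K(x)=\mathbb E\big[1-y_1^2+p(y)-p(0)\big]_+\ \text{ with }y=x+\zeta_2 .
$$
The function $p$ is radial and decreasing. For real $\phi$ and $\psi$,
$$
(\phi+\psi)_+=\int_{\mathbb R}1\{\phi>-t\}\,1\{\psi>t\}\,dt .
$$
Apply this with $\phi=1-y_1^2-p(0)$ and $\psi=p(y)$. The integrand is the indicator of a symmetric convex set, so Anderson's inequality shows that $g_K$ is largest at $0$. Thus $V_2$, $V_3$ and $V_4$ are all smallest at $0$.

It follows that sampling anywhere in $[2k-2,2k)$ costs at least $1+V_{k+1}(0)$, including the future. A sample at time $2k-1$ achieves this bound. Hence $V_1(0)$ is the minimum of $\Delta+\mathbb EN$ over predictor codes, and the recursion defines a minimizer.

Let $Y=\zeta_1+\zeta_2$, and let $S_K$ be the event that this code is silent at times $1$ and $3$. As $K\to\infty$, we have $p\to0$ and $g_K(x)\to g(x_1)$ uniformly. Therefore $1_{S_K}\to1_S$ almost surely, where
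$$
S=\{\zeta_1\in C,\ |Y_1|<1\}.
$$

*Step 4: an improvement.* Change the code only on $S_K$, and only from time $5$ on. Transmit at time $5$ if $K|M_5-b|^2>1$. Otherwise let the decoder estimate $M_5$ by $b$. This lowers $\Delta+\mathbb EN$ by
$$
\mathbb E[p(Y-b)-p(Y);S_K]. \tag{7}
$$
Let $\varphi_s$ be the density of $\mathcal N(0,s^2I)$. Since $(2K/\pi)\,p\to\varphi_s$ uniformly, $2K/\pi$ times (7) tends to
$$
\int\big(\varphi_s(y-b)-\varphi_s(y)\big)\rho(y)\,dy,\qquad \rho(y)=1\{|y_1|<1\}\,\mathbb E\big[(\varphi_L1_C)(y-\zeta_2)\big]. \tag{8}
$$
As $L\to\infty$, $2\pi L^2\varphi_L$ increases to $1$. By (6) and Fatou's lemma, we can therefore fix $L$ so that
$$
\liminf_{y\to b}\rho(y)>\limsup_{y\to0}\rho(y).
$$
Then (8) is positive for small $s$, and (7) is positive for large $K$.

*Step 5: nondegeneracy.* Replace $B_t$ and $\Phi_t$ by $B_t+\epsilon I$ and $\Phi_t+\epsilon I$. The new process satisfies (i) and generates the filtration of $W$.

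Regard transmission times as functions of $W$ and the seed. The error of every predictor code, and that of the improved code, changes by at most $O(\epsilon)(1+\sup|W|+\sup|M|)$. The constant does not depend on the code. The strict inequality therefore persists for small $\epsilon$. ∎

### B. The time-invariant example

For a matrix-valued kernel $k\in L^2[0,H]$, put $X_t^k=\int_0^tk(t-r)\,dW_r$. For bounded deterministic $\lambda$ and $m$, put
$$
G(k,\lambda,m)=\sup_{\tau\le H}\mathbb E\int_0^\tau\big(\lambda_t-|X_t^k-m_t|^2\big)\,dt ,
$$
where $\tau$ ranges over the stopping times of $W$. By the Cauchy–Schwarz inequality, $G$ is continuous in $k\in L^2$. Adding independent randomness to the filtration does not change it.

Steps 1–4 produce $k$, a decreasing step function $\lambda$, and $m$ with $G(k,\lambda,m)>G(k,\lambda,0)$. Steps 5 and 6 convert this into an OU process.

*Step 1: two signals.* Let $\alpha$ and $\beta$ vanish on $[0,3)$. On $[3,4)$, $[4,5)$ and $[5,6]$, let $\alpha$ take the values $\sqrt2,\,0,\,1$, and let $\beta$ take the values $\sqrt2/10,\,0,\,-1/2$. Put
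$$
I_u(r,r')=\int_r^{r'}\big(1-(u\alpha_t+\beta_t)^2\big)\,dt .
$$
Then
$$
\begin{aligned}
I_u(3,5)&=2-2(u+0.1)^2\ge0.3 &&\text{for }-1.02\le u\le0.8,\\
I_u(3,6)&=2.73+0.6u-3u^2\ge0.22&&\text{for }0.8\le u\le1.02 .
\end{aligned}
$$
Let $r\in[3,4]$. If the integrand is negative on $[3,4)$, starting at $r$ instead of $3$ only increases these integrals. Otherwise $I_u(r,5)\ge1$. In the other direction,
$$
\int_3^{r'}(1-1.01^2\alpha_t^2)\,dt\le-0.04\qquad\text{for }r'\in[4,6],
$$
and this integrand is below $-1$ on $[3,4)$.

Now make $\alpha$ and $\beta$ continuous by linear ramps on $[3,3+\theta]$, $[4-\theta,4]$ and $[5,5+\theta]$. Let $r_0=3+\theta$. For a fixed small $\theta>0$, the bounds above give
$$
\max\{I_u(r,5),I_u(r,6)\}\ge0.2\qquad(|u|\le1.02,\ 3\le r\le4), \tag{9}
$$
$$
\int_{r_0}^{r'}\big(1-(1-\theta)u^2\alpha_t^2\big)\,dt\le-0.01\,(r'-r_0)\qquad(|u|\ge1.01,\ r_0\le r'\le6). \tag{10}
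$$

*Step 2: the kernel.* Let $W=(W^{(1)},W^{(2)})$. Fix $\sigma>0$ with $24\sigma^2/\theta\le0.002$, and set
$$
Y_t=KW^{(1)}_{(t-3)_+}+\sigma W^{(2)}_t .
$$
The first term is known to the encoder three time units in advance. Define two paths on $[0,6]$ by
$$
\mathbf a_t=\Big(\frac{\alpha_{(t+3)\wedge6}}{K},\ -\frac{\alpha_t1\{t\ge4\}}{\sigma}\Big),\qquad \mathbf b_t=\Big(\frac{\beta_{(t+3)\wedge6}}{K},\ 0\Big).
$$
If $W=u\mathbf a+\mathbf b$, then $Y=u\alpha+\beta$ on $[0,4]$ and $Y=\beta$ on $[4,6]$. At any time $r\in[3,4]$, however, the forecast of $Y$ on $[r,6]$ is $u\alpha+\beta$.

We use the inner product $\langle\mathbf f,\mathbf g\rangle=\int_0^6\dot{\mathbf f}\cdot\dot{\mathbf g}$ and its norm. Let $e_0=\mathbf a/\|\mathbf a\|$, let $\xi_0$ be standard normal, and put
$$
p_1=e^{-\|\mathbf b\|^2/2}\,\mathbb P\big[|\xi_0-\langle\mathbf b,e_0\rangle|\le1.02\|\mathbf a\|\big],\qquad p_0=\mathbb P\big[|\xi_0|<1.01\|\mathbf a\|\big].
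$$
As $K\to\infty$, $\|\mathbf b\|\to0$ and $\|\mathbf a\|$ has a positive finite limit. Fix $K$ with $p_1>p_0$. Then fix $\gamma>0$ so that $\gamma'=(K+\sigma)\gamma$ satisfies $\gamma'\le0.001$ and $2\gamma'^2/\theta\le0.002$.

The functional $W\mapsto Y_6$ is represented by the path $\mathbf y_t=(K(t\wedge3),\sigma t)$, and $\langle\mathbf y,\mathbf a\rangle=0$. Extend $e_0$ to an orthonormal basis $e_0,e_1,\dots$ of piecewise linear paths vanishing at $0$, with $\mathbf y,\mathbf b\in\operatorname{span}(e_0,e_1,e_2)$. Put $\xi_j=\int_0^6\dot e_j\cdot dW$. By the Itô–Nisio theorem [19], the remainder
$$
\varrho_L=W-\sum_{j=0}^L\xi_je_j
$$
tends to zero uniformly, almost surely. It is independent of $\xi_0,\dots,\xi_L$. Fix $L\ge2$ so that $q=\mathbb P[\sup|\varrho_L|>\gamma/2]$ satisfies
$$
(1-q)\,p_1>p_0+q. \tag{11}
$$

Extend $\dot e_j$ by zero to negative times, and define
$$
Z_t^j=\epsilon\int_0^t\dot e_j(6-t+r)\cdot dW_r,\qquad X=(Y,Z^1,\dots,Z^L).
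$$
Then $X=X^k$ for a step-function kernel $k$. Since $Z_6^j=\epsilon\xi_j$ and $\mathbf y\perp e_0$, we have $X_6=\Lambda\xi$, where $\xi=(\xi_1,\dots,\xi_L)$ and $\Lambda$ is linear and injective.

Finally, let $H=6+\delta$ with $0<\delta\le0.004$. Let $\lambda=1$ on $[0,6)$ and $\lambda=\eta\in(0,1)$ on $[6,H]$.

*Step 3: the paths that survive.* Let $\tau$ be optimal for $G(k,\lambda,0)$, and write $f_t=\lambda_t-|X_t|^2$. With suprema over $[0,6]$, define
$$
\begin{aligned}
E_1&=\{\sup|W-u\mathbf a-\mathbf b|\le\gamma\ \text{ for some }|u|\le1.02\},\\
E_0&=\{\sup|W-u\mathbf a|\le\gamma\ \text{ for some }|u|\ge1.01\}.
\end{aligned}
$$
We claim that, for a small $\epsilon$ independent of $\eta$ and $\delta$, almost surely
$$
\tau\ge6\ \text{ on }E_1,\qquad \tau<6\ \text{ on }E_0. \tag{12}
$$

Let $\bar f(r,t)$ be the version of $\mathbb E[f_t\mid\mathcal F_r]$ that is continuous for $r\le t<6$. Optimality implies that, almost surely on $\{\tau<6\}$,
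$$
\int_\tau^{r'}\bar f(\tau,t)\,dt\le0\qquad\text{for all }r'\in[\tau,6]. \tag{13}
$$
The kernels are step functions, so $\mathbb E[|Z_t|^2\mid\mathcal F_r]\le c\,\epsilon^2(1+\sup|W|^2)$ for a constant $c$. Fix $\epsilon$ so that this is at most $0.01$ on $E_1$.

On $E_1$ there are two cases. If $r\in[0,3)\cup[4,6)$, then $|Y_r|\le\frac12+\gamma'$, so $\bar f(r,r)>0$. If $r\in[3,4]$, then
$$
\bar f(r,t)\ge1-(u\alpha_t+\beta_t)^2-0.02\qquad\text{for }r\le t<6,
$$
and (9) makes the integral up to $5$ or up to $6$ positive. In either case $\tau=r$ contradicts (13). This proves the first half of (12).

For the second half, let $E_0'\supset E_0$ be defined like $E_0$, with the supremum taken only over $[0,r_0]$. Then $E_0'\in\mathcal F_{r_0}$. On $E_0'$, for $t\in[r_0,6]$,
$$
Y_t=u\alpha_t+\varepsilon_t+\sigma\big(W_t^{(2)}-W_{r_0}^{(2)}\big),\qquad|\varepsilon_t|\le\gamma'.
$$
The inequality $(x+y)^2\ge(1-\theta)x^2-y^2/\theta$ gives
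$$
f_t\le1-(1-\theta)u^2\alpha_t^2+\frac{2\gamma'^2}\theta+\frac{2\sigma^2}\theta\big(W_t^{(2)}-W_{r_0}^{(2)}\big)^2 .
$$
Work on the event $E_0'\cap\{\tau>r_0\}$, and let $\ell=\mathbb E[\tau\wedge6-r_0\mid\mathcal F_{r_0}]$, which is positive there. By Doob's inequality, the conditional expectation of $\int_{r_0}^{\tau\wedge6}(W_t^{(2)}-W_{r_0}^{(2)})^2dt$ is at most $12\ell$. The conditional reward after time $6$ is at most $\delta\ell/2$. Using (10),
$$
\mathbb E\Big[\int_{r_0}^\tau f_t\,dt\ \Big|\ \mathcal F_{r_0}\Big]\le\Big(-0.01+\frac{2\gamma'^2}\theta+\frac{24\sigma^2}\theta+\frac\delta2\Big)\ell<0 .
$$
Stopping at $r_0$ would be strictly better, so this event is null. This proves (12).

*Step 4: shifting the estimate.* Let $\bar b=(\langle\mathbf b,e_j\rangle)_{j=1}^L$ and $m_t=\Lambda\bar b\,1\{t\ge6\}$. Put
$$
A_1=\mathbb E\big[(\eta-|X_6-\Lambda\bar b|^2)_+;E_1\big],\qquad A_0=\mathbb E\big[(\eta-|X_6|^2)_+;E_0^c\big],\qquad A=\mathbb E(\eta-|\Lambda\xi|^2)_+>0 .
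$$
Fix $\eta$ so small that $|\Lambda x|^2<\eta$ implies $\sup|\sum_{j=1}^Lx_je_j|\le\gamma/2$.

Suppose that $|\Lambda(\xi-\bar b)|^2<\eta$ and $\sup|\varrho_L|\le\gamma/2$. Then $W$ is within $\gamma$ of $u\mathbf a+\mathbf b$, where $u=(\xi_0-\langle\mathbf b,e_0\rangle)/\|\mathbf a\|$. The same holds with $\bar b$ and $\mathbf b$ both replaced by zero. A Gaussian change of variables, together with symmetry and $\cosh\ge1$, gives
$$
\mathbb E\big(\eta-|\Lambda(\xi-\bar b)|^2\big)_+\ge e^{-|\bar b|^2/2}A\ge e^{-\|\mathbf b\|^2/2}A .
$$
By the independence of $\xi_0$, $\xi$ and $\varrho_L$, and by (11),
$$
A_1\ge(1-q)\,p_1A>(p_0+q)A\ge A_0 .
$$

Consider the rule that follows $\tau$ before time $6$ and, on reaching $6$, continues to $H$ exactly when $|X_6-\Lambda\bar b|^2<\eta$. By (12) and the mean-square continuity of $X$,
$$
\begin{aligned}
G(k,\lambda,m)&\ge\mathbb E\int_0^{\tau\wedge6}f_t\,dt+\delta A_1-o(\delta),\\
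G(k,\lambda,0)&\le\mathbb E\int_0^{\tau\wedge6}f_t\,dt+\delta A_0+o(\delta).
\end{aligned}
$$
Since $A_0$ and $A_1$ do not depend on $\delta$, we obtain $G(k,\lambda,m)>G(k,\lambda,0)$ for a small $\delta$, which we now fix.

*Step 5: making $\lambda$ constant.* Append to $X$ a coordinate $U$, driven by a new Wiener process, with kernel
$$
\sqrt{2\nu(1-\eta)}\,e^{-\nu(t-6)}\,1\{t\ge6\}.
$$
Extend $m$ by zero in this coordinate. The process $U$ is a delayed OU process with stationary variance $1-\eta$ and correlation time $1/\nu$. As $\nu\to\infty$,
$$
\int_0^tU_r^2\,dr\to(1-\eta)(t-6)_+\quad\text{in }L^1 .
$$
Both sides are monotone in $t$, so the supremum of their difference over $[0,H]$ also tends to zero in $L^1$. For large $\nu$, the enlarged kernel therefore satisfies
$$
g_0:=G(k,1,m)-G(k,1,0)>0 .
$$

*Step 6: realization as an OU process.* Choose $S$ so large that $p=\mathbb P[|\mathcal N(0,S)|\le\sqrt2]$ satisfies $p\le\frac12$ and $2pH<g_0/4$. Append one more independent coordinate, with kernel $\sqrt{2S/\iota}\,1_{[H-\iota,H]}$. Its variance at time $H$ is $2S$, while its expected total cost on $[0,H]$ is $S\iota$. Take $\iota<H$ with $S\iota<g_0/4$.

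Kernels of the form $e^{-t}$ times a matrix polynomial are dense in $L^2[0,H]$. Each can be written as $C_0e^{A_0t}B_0$, where $-1$ is the only eigenvalue of $A_0$. Take $A_0$ large enough that $B_0$ and $C_0$ can be padded with zeros to square matrices, and perturb both to be invertible.

The resulting process is an OU process with $A=C_0A_0C_0^{-1}$ and $B=C_0B_0$, and it generates the filtration of $W$. By continuity, we can arrange that its kernel satisfies
$$
G(k,1,m)>G(k,1,0)+g_0/2, \tag{14}
$$
and that some coordinate of $X_H$ has variance at least $S$.

It remains to remove the horizon. Let $\tau$ be any bounded stopping time, and let $t\ge H$. Given $\mathcal F_{t-H}$, the vector $X_t$ is distributed as a translate of $X_H$. Hence $\mathbb P[\tau>t,\ |X_t|^2\le2]\le p\,\mathbb P[\tau>t-H]$, and so
$$
\mathbb E[1-|X_t|^2;\tau>t]\le-\mathbb P[\tau>t]+2p\,\mathbb P[\tau>t-H].
$$
The integral of the right side over $t\ge H$ is $-\mathbb E(\tau-H)_++2p\,\mathbb E\tau\le2pH$. Therefore
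$$
\mathbb E\int_0^\tau(1-|X_t|^2)\,dt\le G(k,1,0)+g_0/4 .
$$

Let $\tau_*$ attain $G(k,1,m)>0$, and put $F=1/\mathbb E\tau_*$. Lemma 2 and (14) give
$$
\underline D(F)\le1-F\,G(k,1,m)<1-F\big(G(k,1,0)+g_0/4\big)\le\underline D_{\rm p}(F).
$$
∎

## Appendix E. Proof of Theorem 3

First let $T<\infty$. Let $\nu\ge0$ be nonincreasing, with $\nu(T)=0$. For $y\in L^2([s,T];\mathbb R^n)$, define
$$
\sigma_s(y)=\max\Big\{t\le T:\int_s^t|y|^2\le\theta\Big\},\qquad \Psi_s^\nu(y)=\min\Big\{\theta,\int_s^T|y|^2\Big\}+\nu(\sigma_s(y)).
$$
For $c<\theta$, the set $\{\Psi_s^\nu\le c\}$ is a centered ball or is empty. For $c\ge\theta$, it is the union of the nested sets $\{\int_s^t|y|^2\le\theta\}$ over those $t$ with $\nu(t)\le c-\theta$. In both cases it is symmetric and convex.

Write $y^s_t=\Phi_t(M_t-M_s)$. Anderson's inequality gives
$$
\mathbb E\Psi_s^\nu(y^s+z)\ge\mathbb E\Psi_s^\nu(y^s)\qquad\text{for every deterministic path }z. \tag{15}
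$$

Set $\nu_0=0$ and $\nu_{j+1}(s)=\mathbb E\Psi_s^{\nu_j}(y^s)$. Then $\nu_j(0)$ is the expected distortion in the first $j$ cycles of (2).

Each $\nu_j$ is nonincreasing, by induction. Indeed, for $s<s'$ we have $\Psi_s^{\nu_j}(y)\ge\Psi_{s'}^{\nu_j}(y|_{[s',T]})$ for every path $y$. On $[s',T]$, the path $y^s$ equals $y^{s'}$ plus an independent path, so (15) applies.

Now take any code, and divide time into phases beginning at $s_0=0$. At time $s_l$, let $y$ be the error path (3) that would result if nothing more were transmitted. End the phase at the earlier of $\sigma_{s_l}(y)$ and the first transmission strictly after $s_l$; call this time $s_{l+1}$. Let $c_l$ be the distortion in the phase, plus $\theta$ if the phase ends with a transmission. Then
$$
c_l+\nu_j(s_{l+1})\ge\Psi_{s_l}^{\nu_j}(y).
$$
This is an equality if the phase ends without a transmission. Otherwise it holds because $c_l\ge\theta$ and $\nu_j$ is nonincreasing. By (15),
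$$
\mathbb E[c_l+\nu_j(s_{l+1})\mid\mathcal F_{s_l}]\ge\nu_{j+1}(s_l).
$$
Iterating gives $\nu_j(0)\le\mathbb E\sum_lc_l\le\Delta+\theta\,\mathbb EN$ for every $j$.

Letting $j\to\infty$ shows that the total distortion of (2) is at most $\Delta+\theta\,\mathbb EN$. Each of its transmissions ends a cycle of distortion exactly $\theta$, so its expected number of transmissions is at most $\mathbb EN+\Delta/\theta$.

Rule (2) does not depend on the horizon. Dividing by $T$ and taking upper limits therefore proves the case $T=\infty$ as well. ∎

## Appendix F. Proof of Theorem 4

Since $\ell\ge1$, we have $D(R)\ge\underline D(R)$. For the reverse inequality, take a code with unquantized codewords and frequency at most $R$.

Let $q_l$ be nested finite quantizers that generate the Borel sets of $\mathbb R^n$, and let $t_i^l=2^{-l}\lceil2^l\tau_i\rceil$. The *level-$l$ records* are the triples $(i,t_i^l,q_l(U_i))$ with $i\le l$. Let $\mathcal G_t^l$ be generated by the seed and the list of records with $t_i^l+2^{-l}\le t$.

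These $\sigma$-fields increase with $l$, and together they determine all transmissions made strictly before $t$. For all but countably many $t$, almost surely no transmission occurs exactly at $t$. Martingale convergence and dominated convergence therefore give, on every bounded interval $I$,
$$
\lim_{l\to\infty}\int_I\mathbb E\big|X_t-\mathbb E[X_t\mid\mathcal G_t^l]\big|^2dt\le\int_I\mathbb E|X_t-\hat X_t|^2dt. \tag{16}
$$

At each grid point $t'$, the encoder knows the list of records with $t_i^l=t'$. Only finitely many nonempty lists are possible. Assign them distinct offsets in $(0,2^{-l})$. If the list is nonempty, send a fixed one-bit codeword at $t'$ plus its offset.

This uses no more transmissions than the original code, and at time $t$ the decoder knows $\mathcal G_t^l$. By (16), the result follows for $T<\infty$.

For $T=\infty$, use a level $l_j$ on $[j^2,(j+1)^2)$. In the first grid slot of this block, use one additional transmission to convey all level-$l_j$ records with $\tau_i\le j^2$, and output the estimate zero during that slot. By (16), $l_j$ can be chosen so that the distortion in the block exceeds that of the original code by at most $1$. Up to time $t$, the additional distortion and the number of additional transmissions are both $O(\sqrt t)$. Hence neither upper limit increases. ∎
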